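\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\mo}{mo}
\DeclareMathOperator{\eo}{eo}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Sharp continuity criteria for $p(\cdot)$-harmonic differential forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that $p(\cdot)$-harmonic differential forms are continuous if the exponent is Dini continuous, or if its gradient lies in $L^{n,1}$. The weight, the metric and the right-hand side need only have Dini mean oscillation. Both conditions on the exponent are sharp, and both remove a logarithm from the criteria known for the scalar $p(x)$-Laplacian. Dini mean oscillation of the exponent suffices if the exponent is also log-H\"older continuous, but not in general. For H\"older data we obtain the optimal H\"older exponent, as long as it lies below that of the constant-coefficient system. The results hold up to the boundary under homogeneous Dirichlet or Neumann conditions.
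\end{abstract}

\section{Introduction}

On a Riemannian manifold $(M,g)$ of dimension $n\ge2$, possibly with boundary, consider the system
\begin{equation}\label{system}
d^*\bigl(a(x)(\mu^2+|\omega|^2)^{\frac{p(x)-2}{2}}\omega\bigr)=d^*F,\qquad d\omega=0,
\end{equation}
for an $\R^N$-valued $(k+1)$-form $\omega$, where $0\le k\le n-1$ and
\[
\mu\ge0,\qquad 0<a^-\le a(x)\le a^+<\infty,\qquad 1<p^-\le p(x)\le p^+<\infty .
\]
The main theorem of Balci, Sil and Surnachev \cite{BSS} says that $\omega$ is H\"older continuous, with some small exponent, if $a,p,F$ are H\"older continuous and $g$ is Lipschitz. It extends work of Uhlenbeck \cite{Uhl}, Hamburger \cite{Ham}, and Acerbi and Mingione \cite{AM}. We improve both its hypotheses and its conclusion.

\begin{enumerate}
\item Let $a,g,F$ have Dini mean oscillation. Then every weak solution $\omega$ is continuous, provided that $p$ has \emph{one} of the following properties:
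\begin{enumerate}
\item $p$ is Dini continuous;
\item $\nabla p\in L^{n,1}$;
\item $p$ is log-H\"older continuous and has Dini mean oscillation.
\end{enumerate}
\item Let $\beta$ be a H\"older exponent for the constant-coefficient system, and let $0<\gamma<\beta$. If $a,p,g\in C^{0,\gamma}$ and $F\in C^{0,\alpha}$ with $\alpha\ge\gamma\max\{1,p^+-1\}$, then $\omega\in C^{0,\gamma}$.
\item Under homogeneous Dirichlet or Neumann conditions, the first result holds up to the boundary of a $C^{1,\mathrm{Dini}}$ manifold, and the second up to the boundary of a $C^{1,1}$ manifold.
\end{enumerate}
See Theorems~\ref{th:main}, \ref{th:holder} and \ref{th:global} for the exact formulations. Properties (a)--(c) are instances of a single condition, given in Definition~\ref{def:classes}. A second group of results shows that the assumptions on $p$ are sharp, already for $a=1$, $F=0$ and the Euclidean metric.
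\begin{enumerate}
\item For \emph{every} concave modulus of continuity that is not Dini, there is an exponent with that modulus and an unbounded solution. Also, $L^{n,1}$ cannot be replaced by $L^{n,q}$ with $q>1$ (Theorem~\ref{th:dini}).
\item In (c), the log-H\"older condition cannot be omitted (Theorem~\ref{th:dmo}).
\end{enumerate}

To our knowledge, (a)--(c) are new even for the scalar $p(x)$-Laplacian. Let $\Theta_p$ be the modulus of continuity of $p$. Gradient continuity was proved by Ok \cite{Ok} under the log-Dini condition $\int_0\Theta_p(r)\log(1/r)\,dr/r<\infty$; see also \cite{BH}. Baroni \cite{Bar} proved it for $\nabla p\in L^{n,1}\log L$. For scalar equations, H\"ast\"o, Lee and Ok \cite{HLO} unified conditions of these two kinds by means of mean oscillations, keeping the logarithmic weight. All these conditions imply log-H\"older continuity, which (b) does not. Beyond log-H\"older exponents, higher integrability was recently obtained in \cite{ABD}, where exponential means of $p$ also appear.

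For constant $p$, the nonlinear Stein theorem with Dini coefficients is due to Kuusi and Mingione \cite{KM}, and to Sil \cite{Sil} for forms. Data in divergence form are treated in \cite{BCDKS}. Dong and Kim \cite{DK} showed that Dini mean oscillation in the $L^1$ sense suffices for linear equations. The nonlinear results \cite{HLO,LO} require $L^q$ means of the coefficients with $q>2$, and for $p>2$ the paper \cite{LO} requires a stronger summability condition on $F$. We use the $L^1$ condition of \cite{DK} for all $p$.

The logarithm in earlier work comes from the bound $\log|\omega|\lesssim\log(1/r)$ at scale $r$. We keep the actual size $\lambda$ of the solution instead. From one scale to the next, $\log\lambda$ increases by about $\Theta_p(r)\log\lambda$, and Gronwall's lemma applies under the plain Dini condition. Scales on which $\lambda^{p(x)}$ oscillates strongly are simply counted, since each costs a bounded factor of energy. On the other scales we use the familiar alternative between degenerate and nondegenerate behaviour, in the spirit of \cite{DM,KM}. Measuring the excess in a negative norm makes $L^1$ means sufficient.

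Section~\ref{sec:prelim} introduces the classes of coefficients, and Section~\ref{sec:plap} the notions of solution. The regularity theorems are proved in Section~\ref{sec:reg}. Section~\ref{sec:second} treats the second-order system and contains the counterexamples. Two facts about the coefficient classes are proved in the Appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}

We work in a chart $\Omega\subset\R^n$. From now on $|\cdot|$, $\langle\cdot,\cdot\rangle$, the Hodge star $*$ and the codifferential $d_0^*$ are Euclidean. For a ball $B=B_r(x)$ we write $\tau B=B_{\tau r}(x)$, and $f_B$ is the mean of $f$ over $B$. The space $L^{p(\cdot)}$ consists of the forms $z$ with $\int|z|^{p(x)}<\infty$. It is reflexive, its dual is $L^{p'(\cdot)}$, and $C_c^\infty$ is dense in it. For a distribution on the unit ball we set
\[
\|z\|_*=\sup\{\langle z,\psi\rangle:\ \psi\in C_c^\infty(B_1),\ \|\psi\|_{C^{n+1}}\le1\}.
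\]

We use the homotopy operator $T$ of a ball $B$, constructed by Iwaniec and Lutoborski \cite[Section~4]{IL}. It is linear, it is bounded from $L^s$ to $W^{1,s}$ for $1<s<\infty$, and
\begin{equation}\label{T}
|Tz(x)|\le C\int_B\frac{|z(y)|}{|x-y|^{n-1}}\,dy,\qquad dTz=z\quad\text{if } dz=0 .
\end{equation}
Thus $T:L^s\to L^q$ is bounded if $s\ge1$ and $1/s-1/q<1/n$, and compact if also $s>1$. A bounded sequence in $L^2(B_1)$ with $\|z_i\|_*\to0$ tends weakly to zero. Hence, by compactness, for every $\eps>0$,
\begin{equation}\label{ehrling}
\|Tz\|_{L^2(B_1)}^2\le\eps\|z\|_{L^2(B_1)}^2+C_\eps\|z\|_*^2 .
\end{equation}

\subsection{Classes of coefficients and exponents}

Put
\begin{align*}
\mo(f;B)&=\fint_B|f-f_B|, &\mathbf D_f(x,R)&=\int_0^R\mo(f;B_r(x))\,\frac{dr}r,\\
\eo(f;B)&=\fint_B\bigl(e^{|f-f_B|}-1\bigr), &\mathbf N_p(x,R,t)&=\int_0^R\min\{1,\eo(tp;B_r(x))\}\,\frac{dr}r .
\end{align*}
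Roughly, $\mathbf N_p$ counts the scales on which the weight $e^{tp}$ is far from constant.

\begin{definition}\label{def:classes}
We write $f\in\D$ if $\mathbf D_f(x,R)\to0$ as $R\to0$, locally uniformly in $x\in\Omega$. We write $p\in\D^{\exp}$ if $p\in\D$ and for every compact $K\subset\Omega$ there is $R>0$ with
\begin{equation}\label{ot}
\sup_{x\in K}\mathbf N_p(x,R,t)=o(t)\qquad\text{as }t\to\infty .
\end{equation}
In a boundary chart these conditions are imposed on the even extension across $\{x^n=0\}$. There we write $f\in\D_0$ if the extension of $f$ by zero is in $\D$.
\end{definition}

The class $\D$ contains all functions of Dini mean oscillation, that is, those with $\int_0\sup_x\mo(f;B_r(x))\,dr/r<\infty$. For every constant $c$, convexity gives
\[
\mo(f;B)\le2\fint_B|f-c|,\qquad \eo(f;B)\le\fint_B\bigl(e^{2|f-c|}-1\bigr).
\]
It follows that all three classes are invariant under bi-Lipschitz changes of variables. It also follows that, for radii with $r_{j+1}\le r_j/2$,
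\begin{equation}\label{sums}
\sum_{j\ge0}\mo(f;B_{r_j}(x))\le C\mathbf D_f(x,2r_0),\qquad
\sum_{j\ge0}\min\{1,\eo(tp;B_{r_j}(x))\}\le C\mathbf N_p(x,2r_0,2t).
\end{equation}
So the means of $f\in\D$ converge locally uniformly, and $f$ is continuous. Smooth functions of elements of $\D$ are in $\D$. In particular $\D$ is an algebra, and $\D_0$ is an ideal in it.

\begin{proposition}\label{prop:classes}
A function belongs to $\D^{\exp}$ if it is Dini continuous, or if its gradient is in $L^{n,1}_{\rm loc}$, or if it is log-H\"older continuous and belongs to $\D$.
\end{proposition}

\begin{lemma}\label{lem:sharp}
For $f\in\D$ in a boundary chart there is, near any given boundary point, a $C^1$ function $f^\sharp$ with $\nabla f^\sharp-fe_n\in\D_0$. If $f\in C^{0,\alpha}$, $0<\alpha\le1$, then the zero extension of $\nabla f^\sharp-fe_n$ is in $C^{0,\alpha}$.
\end{lemma}

Both statements are proved in the Appendix.

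\section{$p$-Laplacian for differential forms}\label{sec:plap}

Let $G$ be the Gram matrix induced by $g$ on $(k+1)$-forms. We collect the coefficients in $\theta=(a,p,g_{ij})$. It takes values in a compact convex set $\mathcal K$ on which $a>0$, $p^-\le p\le p^+$ and $g$ is positive definite. Set
\[
\A(\theta,\xi)=a\sqrt{\det g}\,\bigl(\mu^2+\langle G\xi,\xi\rangle\bigr)^{\frac{p-2}2}G\xi .
\]
We write $F$ again for $\sqrt{\det g}\,GF$, and assume that it is locally bounded. The first equation in \eqref{system} becomes
\begin{equation}\label{weak}
\int_\Omega\langle\A(\theta,\omega)-F,d\phi\rangle\,dx=0 .
\end{equation}
All hypotheses on $F$ refer to this form of the system. The distinction is immaterial for the class $\D$ if $g\in\D$, and for H\"older classes if $g$ is Lipschitz.

\begin{definition}
A closed form $\omega\in L^{p(\cdot)}_{\rm loc}(\Omega)$ is a \emph{weak solution} if \eqref{weak} holds for all $\phi\in C_c^\infty(\Omega)$. It is an \emph{energy solution} if \eqref{weak} holds for all compactly supported $\phi$ with $\phi,d\phi\in L^{p(\cdot)}$.
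\end{definition}

Without log-H\"older continuity the two notions may differ, because of the Lavrentiev phenomenon. We shall prove that they agree for $p\in\D^{\exp}$.

We recall the standard inequalities
\begin{equation}\label{mono}
\begin{aligned}
|\A(\theta,\xi)-\A(\theta,\zeta)|&\le C(\mu+|\xi|+|\zeta|)^{p-2}|\xi-\zeta|,\\
\langle\A(\theta,\xi)-\A(\theta,\zeta),\xi-\zeta\rangle&\ge c(\mu+|\xi|+|\zeta|)^{p-2}|\xi-\zeta|^2 .
\end{aligned}
\end{equation}
Moreover, $\A$ is uniformly Lipschitz in $\theta$ where $\mu+|\xi|\le2$, and uniformly smooth in $\xi$ where $\frac12\le\mu+|\xi|\le2$. The only nonlinear regularity result that we use is the following.

\begin{theorem}[Uhlenbeck \cite{Uhl}, Hamburger {\cite[Theorem~4.1]{Ham}}]\label{th:UH}
There are $\beta\in(0,1]$ and $C$, depending only on $n,N,\mathcal K$, with the following property. If $\theta\in\mathcal K$ is constant and $F=0$, then every weak solution $h\in L^p(B_1)$ is locally H\"older continuous, and
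\[
\|h\|_{C^{0,\beta}(B_{1/2})}\le C\bigl(\mu+\|h\|_{L^p(B_1)}\bigr).
\]
\end{theorem}

For the uniformity in $p\in[p^-,p^+]$ see also \cite[Theorem~3.1 and the remark after it]{BSS}. Below, $\beta$ is any exponent for which this estimate holds.

\section{Regularity for $p(x)$-Laplacian for forms}\label{sec:reg}

Fix $\gamma\in(0,\beta)$; except in the H\"older estimates one may take $\gamma=\beta/2$. Unless stated otherwise, constants depend only on $n,N,\mathcal K,\gamma$ and on the constants in Theorem~\ref{th:UH}. Set
\[
\delta=\min\Bigl\{\frac{p^--1}4,\frac1{8n}\Bigr\},\qquad Q=\frac{2(p^++1)}{\delta}.
\]
All balls $B$ in this section satisfy $B\Subset\Omega$ and $\osc_Bp\le\delta$.

\subsection{Estimates at one scale}

Let $\omega$ be an energy solution. For a ball $B=B_r(x)$ and a \emph{level} $\lambda>0$ define
\[
E(B)=\fint_B(\mu+|\omega|)^{p},\qquad
\kappa(B,\lambda)=\eo(Q|\log\lambda|\,p;B)+\mo(\theta;B)+\lambda^{1-p_B}\mo(F;B).
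\]
If $\lambda^{1-p_B}\sup_B|F-F_B|>1$, we set $\kappa(B,\lambda)=\infty$ instead. For $0<\tau<1$,
\begin{equation}\label{drift}
(1+|\log\lambda|)\,|p_{\tau B}-p_B|\le\tau^{-n}\kappa(B,\lambda).
\end{equation}

To \emph{rescale at $(B,\lambda)$} means to map $B$ onto $B_1$ and to replace $\omega$, $\mu$, $F$ by $\omega/\lambda$, $\mu/\lambda$, $\lambda^{1-p_B}(F-F_B)$. Keeping the same letters, we obtain
\begin{equation}\label{rescaled}
\int_{B_1}\langle b\,\A(\theta,\omega)-F,d\phi\rangle=0,\qquad b=\lambda^{p-p_B}.
\end{equation}
Write $\bar\theta,\bar p$ for the means, and $Z=\{|\log b|>1\}$. If $\kappa=\kappa(B,\lambda)$ is finite, then $|F|\le1$ and
\begin{equation}\label{small}
\int_{B_1}\bigl(|b^{\pm Q}-1|+|b-1|+|\theta-\bar\theta|+|F|\bigr)+\int_Z(b^Q+b^{-Q})\le C\kappa .
\end{equation}
Put $s=\bar p-2\delta$ and $q=\bar p+2\delta$. Then $s>1$, $s'\le Q$, $p'\le Q$ and $1/s-1/q\le1/(2n)$. Whenever $|p-\bar p|\le3\delta/2$, we have for $t\ge0$
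\begin{equation}\label{powers}
t^s\le bt^p+b^{-s/(p-s)},\qquad bt^p\le t^q+b^{q/(q-p)},
\end{equation}
and the exponents $s/(p-s)$ and $q/(q-p)$ are at most $Q$.

\begin{lemma}\label{lem:approx}
There is $C_0$ such that for every $\eps>0$ the following holds. If $E(B)\le\lambda^{p_B}$ and $\kappa(B,\lambda)$ is small enough in terms of $\eps$, then after rescaling at $(B,\lambda)$ we have $\mu\le1$, and there is a form $h$ with
\[
\|h\|_{C^{0,\beta}(B_{1/2})}\le C_0,\qquad\int_{B_{1/2}}\bigl(b|\omega-h|^p+|\omega-h|\bigr)\le\eps .
\]
\end{lemma}

\begin{proof}
Before rescaling, Jensen's inequality gives $\mu^{p_B}\le E(B)$, so $\mu\le\lambda$. Consider a sequence of rescaled solutions with $\fint b_i(\mu_i+|\omega_i|)^{p_i}\le1$ and $\kappa_i\to0$. It suffices to find $h$ along a subsequence. We may assume that $\mu_i\to\mu$ and $\bar\theta_i\to\bar\theta$, and we define $s,q$ from the limit $\bar p$. Write $\A_i(\xi)$ for $b_i\A(\theta_i,\xi)$ with parameter $\mu_i$, and put $\Sigma_i=\A_i(\omega_i)$. Young's inequality gives
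\begin{equation}\label{dual}
\int|\Sigma_i||z|\le C+C\int b_i|z|^{p_i},\qquad\int|\omega_i||z|\le C+\int b_i^{1-p_i'}|z|^{p_i'} .
\end{equation}
By \eqref{powers} and the first of these inequalities, we may assume that $\omega_i\rightharpoonup h$ in $L^s$ and $\Sigma_i\rightharpoonup\Sigma$ in $L^{q'}$. Passing to the limit in \eqref{dual} with bounded $z$ gives $\|\Sigma\|_{\bar p'}+\|h\|_{\bar p}\le C$. Clearly $dh=0$ and $d_0^*\Sigma=0$.

Let $0\le\eta\in C_c^\infty(B_1)$ and test \eqref{rescaled} with $\eta T\omega_i$. Since $T\omega_i\to Th$ in $L^q$ and $F_i\to0$ in $L^{s'}$,
\[
\int\eta\langle\Sigma_i,\omega_i\rangle\to-\int\langle\Sigma,d\eta\wedge Th\rangle=\int\eta\langle\Sigma,h\rangle .
\]
For bounded $z$ we have $\A_i(z)\to\A(\bar\theta,z)$ in $L^{s'}$ by \eqref{small}. Hence
\begin{equation}\label{minty}
0\le\int\eta\langle\A_i(\omega_i)-\A_i(z),\omega_i-z\rangle\to\int\eta\langle\Sigma-\A(\bar\theta,z),h-z\rangle .
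\end{equation}
By density, the last integral is nonnegative for all $z\in L^{\bar p}$. Minty's argument gives $\Sigma=\A(\bar\theta,h)$. Theorem~\ref{th:UH} now shows that $h$ is locally bounded and gives the constant $C_0$.

We may therefore take $z=h$ on $\supp\eta$ in \eqref{minty}, and the limit is then zero. Where $|\omega_i-h|\ge\eps$, the integrand on the left is at least $c_\eps\eta b_i|\omega_i-h|^{p_i}$, by \eqref{mono}. Thus $\int\eta b_i|\omega_i-h|^{p_i}\to0$. In particular $\omega_i\to h$ in measure on $B_{1/2}$, and so in $L^1(B_{1/2})$.
\end{proof}

Let $\xi$ be a constant form with $\lambda=\mu+|\xi|>0$. Rescale at $(B,\lambda)$, dividing $\xi$ by $\lambda$ as well, so that $\mu+|\xi|=1$. With $w=\omega-\xi$, define the \emph{excess}
\[
\Psi(B,\xi)=\|w\|_*+\int_{B_1}b\,\Phi(|w|),\qquad\Phi(t)=t^2(1+t)^{p-2}.
\]
The function $\Phi$ depends on the point through $p$. It is comparable to $t^2$ for $t\le1$ and to $t^p$ for $t\ge1$.

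\begin{lemma}\label{lem:cacc}
Suppose that $\Psi=\Psi(B,\xi)\le1$ and $\kappa=\kappa(B,\mu+|\xi|)\le1$. Then for every $\eps>0$,
\[
I:=\int_{B_{1/2}}b\,\Phi(|w|)\le\eps\Psi+C_\eps\bigl(\Psi^{1+\delta/p^+}+\kappa\bigr).
\]
\end{lemma}

\begin{proof}
Put $H_0=b\A(\theta,\xi)-\A(\bar\theta,\xi)-F$. Then \eqref{rescaled} reads
\[
\int\bigl\langle b\bigl(\A(\theta,\omega)-\A(\theta,\xi)\bigr)+H_0,d\phi\bigr\rangle=0 .
\]
We have $|H_0|\le C(|b-1|+|\theta-\bar\theta|+|F|)\le C(1+b)$. Treating $Z$ and its complement separately, we get from \eqref{small}
\[
\int\bigl(|H_0|+b^{1-p'}|H_0|^{p'}\bigr)\le C\kappa .
\]
Test with $\eta^\ell Tw$, where $\ell=\max\{2,p^+\}$ and $\eta$ is a cut-off function equal to $1$ on $B_{1/2}$. Use \eqref{mono}, in which $\mu+|\xi|+|\omega|\simeq1+|w|$, together with
\[
\eta^{\ell-1}\frac{\Phi(t)}t\,u\le\eps\eta^\ell\Phi(t)+C_\eps\Phi(u),\qquad
|H_0|t\le\eps b\Phi(t)+C_\eps\bigl(|H_0|+b^{1-p'}|H_0|^{p'}\bigr).
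\]
The first inequality follows by distinguishing whether $u\le\eps\eta t$, and the second by distinguishing whether $t\le1$. After absorption we obtain
\begin{equation}\label{cacc}
I\le C\int_{B_1}b\,\Phi(|Tw|)+C\kappa .
\end{equation}

Write $w=w_1+w_2$, where $w_1=w\mathbf 1_{\{|w|\le1\}}$. Off $Z$ we have $b\simeq1$, and on $Z$ we use \eqref{powers} and \eqref{small}. This gives
\begin{equation}\label{split}
\|w_1\|_2^2+\|w_2\|_1+\|w_2\|_s^s\le C(\Psi+\kappa).
\end{equation}
In particular $\|w_1\|_*\le C(\Psi+\kappa)$. Since $|Tw_1|\le C$, inequality \eqref{ehrling} yields
\[
\int b\,\Phi(|Tw_1|)\le C\|Tw_1\|_2^2+C\kappa\le C\eps\Psi+C_\eps(\Psi^2+\kappa).
\]
Next, $\Phi(t)\le C(t^{1+\delta}+t^{\bar p+\delta})$ and $\|b\|_Q\le C$. By H\"older's inequality and \eqref{T},
\[
\int b\,\Phi(|Tw_2|)\le C\|Tw_2\|_{1+2\delta}^{1+\delta}+C\|Tw_2\|_q^{\bar p+\delta}
\le C\|w_2\|_1^{1+\delta}+C\|w_2\|_s^{\bar p+\delta}\le C(\Psi+\kappa)^{1+\delta/p^+}.
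\]
Insert both bounds in \eqref{cacc}.
\end{proof}

\begin{lemma}\label{lem:decay}
There are $\tau,\eps_1,\kappa_1\in(0,1)$, with $\tau^\gamma\le\frac14$, such that the following holds. Let $\lambda=\mu+|\xi|$, $\Psi=\Psi(B,\xi)\le\eps_1$ and $\kappa=\kappa(B,\lambda)\le\kappa_1$. Then there is $\xi'$ with
\[
|\xi'-\xi|\le C(\Psi+\kappa)\lambda\le\tfrac12\lambda,\qquad
\Psi(\tau B,\xi')\le\tfrac14\tau^\gamma\Psi+C\kappa\le\eps_1 .
\]
\end{lemma}

\begin{proof}
Rescale at $(B,\lambda)$. The matrix $\mathbb A=D_\xi\A(\bar\theta,\xi)$ is symmetric, with eigenvalues between $c$ and $C$. On $B_{1/2}$ put
\[
H=b\A(\theta,\omega)-F-\A(\bar\theta,\xi)-\mathbb Aw,
\]
and put $H=0$ elsewhere. Then $d_0^*(\mathbb Aw+H)=0$ in $B_{1/2}$. Where $|w|\le1$ we have $|H|\le C(|b-1|+|\theta-\bar\theta|+|F|+|w|^2)$. Where $|w|>1$ we have $|H|\le C(b|w|^p+|w|)$. Arguing as for \eqref{split}, we find
\[
\|H\|_1\le C(I+\kappa).
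\]

For $y\in\R^n\setminus\{0\}$ let $V_y$ be the space of complex $(k+1)$-covectors $z$ with $y\wedge z=0$. These are exactly the covectors of the form $y\wedge z'$. Define a tempered distribution $w_0$ through its Fourier transform by
\[
\widehat{w}_0(y)\in V_y,\qquad\mathbb A\widehat{w}_0(y)+\widehat H(y)\perp V_y .
\]
Then $dw_0=0$, $d_0^*(\mathbb Aw_0+H)=0$ and $|\widehat w_0|\le C\|H\|_1$. Since $\|\widehat\psi\|_1\le C\|\psi\|_{C^{n+1}}$ for $\psi\in C_c^\infty(B_1)$, it follows that
\[
\|w_0(\tau\,\cdot)\|_*\le C\tau^{-n}(I+\kappa),\qquad0<\tau\le1 .
\]
The distribution $h=w-w_0$ satisfies $dh=0$ and $d_0^*\mathbb Ah=0$ in $B_{1/2}$. So it solves the constant-coefficient system $(d_0^*d+\mathbb Add_0^*\mathbb A)h=0$. This system is uniformly elliptic, because $z\in V_y$ and $\mathbb Az\perp V_y$ force $z=0$. Interior estimates give
\[
\|h\|_{C^1(B_{1/4})}\le C\|h\|_*\le C(\Psi+\kappa).
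\]

In the original variables put $\xi'=\xi+\lambda h(0)$. For small $\eps_1,\kappa_1$ we have $|\xi'-\xi|\le\lambda/2$. If also $\tau^{-n}\kappa_1\le1$, then by \eqref{drift} the weight belonging to $(\tau B,\mu+|\xi'|)$ is at most $Cb(\tau\,\cdot)$. Consequently, for $\tau\le\frac14$ and with $C$ independent of $\tau$,
\[
\Psi(\tau B,\xi')\le C\tau(\Psi+\kappa)+C\tau^{-n}\bigl(I+\kappa+|h(0)|^2\bigr).
\]
Choose $\tau$ so that $C\tau\le\tau^\gamma/8$ and $\tau^\gamma\le\frac14$. Apply Lemma~\ref{lem:cacc}, and choose $\eps$, $\eps_1$ and $\kappa_1$ small, in this order.
\end{proof}

\begin{lemma}\label{lem:alt}
There are $\sigma\in(0,\frac12)$ and $\kappa_0\in(0,\kappa_1]$ such that, if $E(B)\le\lambda^{p_B}$ and $\kappa(B,\lambda)\le\kappa_0$, then one of the following holds:
\begin{enumerate}
\item[(i)] $E(\sigma B)\le(\sigma^\gamma\lambda)^{p_{\sigma B}}$;
\item[(ii)] there is $\xi$ with $\frac18\sigma^\gamma\lambda\le\mu+|\xi|\le C\lambda$ and $\Psi(\sigma B,\xi)\le\eps_1$.
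\end{enumerate}
\end{lemma}

\begin{proof}
Rescale at $(B,\lambda)$, take $h$ from Lemma~\ref{lem:approx}, and put $\nu=\mu+|h(0)|\le1+C_0$. Let $\sigma$ satisfy $C_0\sigma^\beta\le\sigma^\gamma/8$. Below, $o(1)$ tends to zero with $\kappa_0$, uniformly, for fixed $\sigma$.

Suppose $\nu\le\sigma^\gamma/8$. Then $(\mu+|\omega|)^p\le(\sigma^\gamma/2)^p+(2|\omega-h|)^p$ on $B_\sigma$. Multiplying by $b$ and averaging gives $\lambda^{-p_B}E(\sigma B)\le(\sigma^\gamma/2)^{p_B}+o(1)$. By \eqref{drift}, $\lambda^{-p_B}(\sigma^\gamma\lambda)^{p_{\sigma B}}=\sigma^{\gamma p_B}+o(1)$. So (i) holds for small $\kappa_0$.

Suppose $\nu>\sigma^\gamma/8$, and take $\xi=\lambda h(0)$. The form $w$ in the definition of $\Psi(\sigma B,\xi)$ satisfies
\[
|w(y)|\le8C_0\sigma^{\beta-\gamma}+\nu^{-1}|\omega-h|(\sigma y).
\]
The corresponding weight is $\lambda^{p_B-p_{\sigma B}}(b\,\nu^{p-p_{\sigma B}})(\sigma y)$. It is at most $C_\sigma b(\sigma y)$, and its mean is $1+o(1)$. Since $\Phi(t)\le\eps+C_\eps t^p$ for every $\eps>0$, we get $\Psi(\sigma B,\xi)\le C\sigma^{\beta-\gamma}+o(1)$. Choose first $\sigma$ and then $\kappa_0$.
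\end{proof}

\subsection{Pointwise bounds for $\omega$}

We iterate the last two lemmas. A \emph{chain} is a sequence of concentric balls $B^j$, with radii $r_j$ and levels $\lambda_j$, built as follows. Write $p_j=p_{B^j}$ and $\kappa_j=\kappa(B^j,\lambda_j)$. We start with $E(B^0)\le\lambda_0^{p_0}$ and stop at the first $j$ with $\kappa_j>\kappa_0$.

As long as case (i) of Lemma~\ref{lem:alt} holds, put $B^{j+1}=\sigma B^j$ and $\lambda_{j+1}=\sigma^\gamma\lambda_j$. When it first fails, case (ii) gives a ball $B^m=\sigma B^{m-1}$ and a constant form $\xi_m$; we allow $m=\infty$. From then on Lemma~\ref{lem:decay} gives $B^{j+1}=\tau B^j$ and $\xi_{j+1}$. For $j\ge m$ we set $\lambda_j=\mu+|\xi_j|$ and $\Psi_j=\Psi(B^j,\xi_j)\le\eps_1$. Thus
\begin{gather}
\lambda_j=\lambda_0(r_j/r_0)^\gamma\quad(j<m),\qquad
\tfrac18\le\frac{\lambda_m}{\lambda_0(r_m/r_0)^\gamma}\le C,\label{chain1}\\
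\Psi_{j+1}\le\tfrac14\tau^\gamma\Psi_j+C\kappa_j,\qquad
\Bigl|\frac{\lambda_{j+1}}{\lambda_j}-1\Bigr|\le\min\{\tfrac12,C(\Psi_j+\kappa_j)\}\quad(j\ge m).\label{chain2}
\end{gather}
In particular $\sum_{m\le i<j}\Psi_i\le C+C\sum_{m\le i<j}\kappa_i$. Hence there is $C_1\ge1$ with
\begin{equation}\label{chain3}
\lambda_j\le C_1\lambda_0\qquad\text{as long as}\quad\sum_{m\le i<j}\kappa_i\le1 .
\end{equation}
For every index $j$ of the chain, including the last one, we also have
\begin{equation}\label{chain4}
C^{-1}E(B^j)\le\lambda_j^{p_j}\le C\lambda_0^{p_0}\exp\Bigl(C\sum_{i<j}\kappa_i\Bigr).
\end{equation}
Indeed, by \eqref{drift},
\[
p_{i+1}\log\lambda_{i+1}-p_i\log\lambda_i=p_{i+1}\log(\lambda_{i+1}/\lambda_i)+O(\kappa_i),
\]
and summation gives the second inequality. The first holds by construction for $j<m$. If $i\ge m$ and $\kappa_i\le\kappa_0$, then $E(B^i)\le\lambda_i^{p_i}\fint b(1+|w|)^p\le C\lambda_i^{p_i}$. So for $j\ge m$ we get $E(B^j)\le CE(B^{j-1})\le C\lambda_{j-1}^{p_{j-1}}\le C\lambda_j^{p_j}$.

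\begin{theorem}[Pointwise bound]\label{th:point}
Let $\omega$ be an energy solution, $B_{2R}(x)\Subset\Omega$ and $\osc_{B_R(x)}p\le\delta$. Put
\[
L=\log\bigl(e+E(B_R(x))+\|F\|_{L^\infty(B_R(x))}\bigr)+\mathbf D_\theta(x,2R)+\mathbf D_F(x,2R).
\]
There is a constant $C$ such that the following hold for all $r\le R$.
\begin{enumerate}
\item[(i)] If $t\ge C\bigl(L+\mathbf N_p(x,2R,t)\bigr)$, then $E(B_r(x))\le e^t$.
\item[(ii)] $\displaystyle\log E(B_r(x))\le CL\exp\Bigl(C\int_0^{2R}\osc_{B_\rho(x)}p\,\frac{d\rho}\rho\Bigr)$.
\end{enumerate}
In particular, $\omega$ is locally bounded if $a,g,F\in\D$ and $p\in\D^{\exp}$.
\end{theorem}

\begin{proof}
Let $\lambda_*=(1+2\|F\|_{L^\infty(B_R(x))})^{1/(p^--1)}$. For $\lambda\ge\lambda_*$ and $B\subset B_R(x)$, the number $\kappa(B,\lambda)$ is finite and $\lambda^{1-p_B}\le1$. To \emph{start at} $B$ will mean to start a chain with level $\max\{\lambda_*,E(B)^{1/p_B}\}$. Start at $B_R(x)$, and restart according to two rules.
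\begin{itemize}
\item If a level $\lambda_j<\lambda_*$ appears, discard it and start at $B^j$. By \eqref{chain4}, the new initial value of $\lambda^{p_B}$ is at most $C\lambda_*^{p^+}$.
\item If $\lambda_j\ge\lambda_*$ and $\kappa_j>\kappa_0$, start at $\frac12B^j$. The new initial value is at most $\max\{\lambda_*^{p^+},C\lambda_j^{p_j}\}$.
\end{itemize}
Number the retained pairs consecutively. We obtain an infinite sequence with $\lambda_j\ge\lambda_*$, $cr_j\le r_{j+1}\le r_j/2$ and $E(B^j)\le C\lambda_j^{p_j}$.

Apply \eqref{chain4} to each chain. A restart of the first kind resets the bound. A restart of the second kind costs a constant factor, and it occurs only when $\min\{1,\kappa_j\}\ge\kappa_0$. Hence $p_j\log\lambda_j\le CL+C\sum_{i<j}\min\{1,\kappa_i\}$. By \eqref{sums},
\begin{equation}\label{key}
\log\lambda_j\le CL+C\sum_{i<j}\min\{1,\eo(Q\log\lambda_i\cdot p;B^i)\}.
\end{equation}

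If $2Q\log\lambda_i\le t$ for all $i<j$, the sum in \eqref{key} is at most $C\mathbf N_p(x,2R,t)$. The hypothesis of (i), with a large enough constant, then gives $2Q\log\lambda_j\le t$. By induction this holds for all $j$, and $E(B_r(x))\le Ce^{t/2}\le e^t$.

For (ii), note that $\min\{1,e^u-1\}\le2u$. The sum in \eqref{key} is therefore at most $2Q\sum_{i<j}\osc_{B^i}p\cdot\log\lambda_i$, and the discrete Gronwall lemma applies.

Under the last assumptions of the theorem, fix a compact set and a small $R$. Then $L$ is bounded on this set, so by \eqref{ot} one value of $t$ satisfies the hypothesis of (i) at all its points. Let $r\to0$ at Lebesgue points.
\end{proof}

We now use this bound to exclude the Lavrentiev phenomenon.

\begin{proposition}\label{prop:lav}
If $p\in\D^{\exp}$, every weak solution is an energy solution.
\end{proposition}

\begin{proof}
By mollification, \eqref{weak} holds for compactly supported $\phi\in L^1$ with $d\phi\in L^\infty$. Now let $\phi$ have compact support and $\phi,d\phi\in L^{p(\cdot)}$. By a partition of unity, we may assume that $\phi$ is supported in a ball $B\Subset\Omega$ with $\osc_Bp\le\delta$. Then $T$ is bounded on $L^{p(\cdot)}(B)$, since it maps $L^s$ into $L^q$.

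Put $z=d\phi$, and choose $F_i\in C_c^\infty(B)$ with $F_i\to|z|^{p-2}z$ in $L^{p'(\cdot)}(B)$. Let $z_i$ minimize
\[
\zeta\mapsto\int_B\Bigl(\frac{|\zeta|^p}p-\langle F_i,\zeta\rangle\Bigr)
\]
over all closed forms $\zeta\in L^{p(\cdot)}(B)$. Then $z_i$ is an energy solution with $a=1$, $\mu=0$, the Euclidean metric and right-hand side $F_i$. By Theorem~\ref{th:point}, it is locally bounded in $B$. The sequence $z_i$ is bounded in $L^{p(\cdot)}(B)$. Every weak limit point minimizes the limiting functional, whose unique minimizer is $z$. Hence $z_i\rightharpoonup z$.

Take $\eta\in C_c^\infty(B)$ equal to $1$ near $\supp\phi$. By \eqref{T}, $d(\eta Tz_i)=\eta z_i+d\eta\wedge Tz_i$ is bounded. So \eqref{weak} holds for $\eta Tz_i$, and in the limit for $\eta Tz$. It also holds for $\eta Tz-\phi$, whose differential $d\eta\wedge Tz$ is bounded because $z$ vanishes near $\supp d\eta$. Subtracting, we obtain \eqref{weak} for $\phi$.
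\end{proof}

\subsection{Continuity of $\omega$}

The following is our main result. By Proposition~\ref{prop:classes}, it covers cases (a)--(c) of the Introduction.

\begin{theorem}\label{th:main}
Let $a,g,F\in\D$ and $p\in\D^{\exp}$. Then every weak solution of \eqref{system} is continuous in $\Omega$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:lav} and Theorem~\ref{th:point}, $\omega$ is a locally bounded energy solution. Fix a compact set $K$, and $\lambda_0\ge1$ with $(\mu+|\omega|)^p\le\lambda_0$ near $K$. Then $E(B)\le\lambda_0^{p_B}$ for all small balls centred in $K$.

Let $\omega_\rho$ be the standard mollification of $\omega$ at scale $\rho$. The kernels of $\partial_\rho\omega_\rho$ and $\nabla\omega_\rho$ have mean zero. Hence, along a chain centred at $x$, the definition of $\|\cdot\|_*$ gives
\begin{equation}\label{moll}
\rho|\partial_\rho\omega_\rho(x)|+\rho|\nabla\omega_\rho(x)|\le C\lambda_j\Psi_j\qquad(j\ge m,\ r_{j+1}\le\rho\le r_j).
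\end{equation}

Fix $0<\eps<\kappa_0$. For $\eps\le\lambda\le C_1\lambda_0$ and small balls centred in $K$,
\[
\kappa(B,\lambda)\le C(\eps,\lambda_0)\bigl(\mo(\theta;B)+\mo(F;B)\bigr).
\]
By \eqref{sums}, we can choose $R$ so that $\sum_j\kappa(B_{r_j}(x),\lambda_j)\le\eps$ for all $x\in K$, all levels in this range, and all radii with $r_0\le R$ and $r_{j+1}\le r_j/2$.

Start a chain at $(B_R(x),\lambda_0)$. Whenever a level below $\eps$ appears, discard it and restart at the same ball $B$ with level $\max\{\eps,E(B)^{1/p_B}\}\le\lambda_0$. By \eqref{chain3} and induction, all retained levels lie in $[\eps,C_1\lambda_0]$, and the process never stops. Let $J\le\infty$ be the index of the first restart, with $r_\infty=0$.

At every restart $\lambda^{p_B}\le C\eps$. So \eqref{chain4} gives $E(B_\rho(x))\le C\eps$ for all $\rho\le r_J$. Using $t\le u+u^{1-p^+}t^p$ with $u=\eps^{1/p^+}$, we get
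\[
|\omega_\rho(x)|\le C\eps^{1/p^+}\qquad(0<\rho\le r_J).
\]
On the other hand, \eqref{chain1} bounds $\min\{m,J\}$ in terms of $\eps$ and $\lambda_0$. By \eqref{chain2}, there is $j_1$ independent of $x$ such that either $J\le j_1$, or $m\le j_1<J$ and $\sum_{j_1\le j<J}\Psi_j\le C\eps$. In the second case \eqref{moll} gives
\[
\int_{r_J}^{r_{j_1}}|\partial_\rho\omega_\rho(x)|\,d\rho\le C\lambda_0\eps .
\]
Since $r_{j_1}\ge(\sigma\tau)^{j_1}R$, in both cases
\[
\sup_K|\omega_\rho-\omega_{\rho'}|\le C\lambda_0\eps^{1/p^+}\qquad\text{for }\rho,\rho'\le(\sigma\tau)^{j_1}R .
\]
Thus $\omega_\rho$ converges locally uniformly, and $\omega$ is continuous.
\end{proof}

\subsection{H\"older continuity of $\omega$}

\begin{theorem}\label{th:holder}
Let $0<\gamma<\beta$ and $\gamma\max\{1,p^+-1\}\le\alpha\le1$. If $a,p,g\in C^{0,\gamma}_{\rm loc}$ and $F\in C^{0,\alpha}_{\rm loc}$, then every weak solution is in $C^{0,\gamma}_{\rm loc}(\Omega)$.
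\end{theorem}

\begin{proof}
Take $K$ and $\lambda_0$ as above. Constants may now depend on $\lambda_0$ and on the H\"older norms. For $r^\gamma\le\lambda\le C_1\lambda_0$ and $r\le1$ we have $\lambda|\log\lambda|\le C$ and $\lambda^{2-p_B}r^\alpha\le Cr^\gamma$. Hence there is $C_2$ such that, for $x\in K$ and small $r$,
\[
\kappa(B_r(x),\lambda)\le C_2r^\gamma/\lambda\qquad\text{whenever }C_2r^\gamma\le\lambda\le C_1\lambda_0 .
\]
Start a chain at $(B_R(x),\lambda_0)$. By \eqref{chain1}, \eqref{chain2} and $\tau^\gamma\le\frac14$,
\[
r_j^\gamma/\lambda_j=R^\gamma/\lambda_0\quad(j<m),\qquad r_j^\gamma/\lambda_j\le8\cdot2^{m-j}R^\gamma/\lambda_0\quad(j\ge m).
\]
Fix $R$ small. Induction with \eqref{chain3} shows that $\kappa_j\le\kappa_0$ for all $j$ and $\sum_{j\ge m}\kappa_j\le1$. So the chain never stops.

For $j\le m$ we have $\lambda_j\le Cr_j^\gamma$. For $j\ge m$, \eqref{chain2} gives
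\[
\lambda_{j+1}\Psi_{j+1}\le\tfrac12\tau^\gamma\lambda_j\Psi_j+Cr_j^\gamma,
\]
and so $\lambda_j\Psi_j\le Cr_j^\gamma$. For $j<m$, \eqref{powers} gives $\fint_{B^j}|\omega|\le C\lambda_j\le Cr_j^\gamma$. Together with \eqref{moll}, this shows that $|\partial_\rho\omega_\rho|+|\nabla\omega_\rho|\le C\rho^{\gamma-1}$ on $K$ for $\rho\le R$. Thus $|\omega-\omega_\rho|\le C\rho^\gamma$. Taking $K$ convex and $\rho=|x-y|$, we obtain $|\omega(x)-\omega(y)|\le C|x-y|^\gamma$.
\end{proof}

\begin{remark}
The dependence on the regularity of $a,p,F$ is optimal. Let $\mu=0$, let the metric be Euclidean, and let $a,p$ depend on $x^1$ only. Then $\omega=f(x^1)\,dx^1\wedge\dots\wedge dx^{k+1}$ is a solution with $F=a|\omega|^{p-2}\omega$. For constant $a,p$ and $|F|=|x^1|^\alpha$ we get $f=|x^1|^{\alpha/(p-1)}$. Where $f>1$, the formula $f=(|F|/a)^{1/(p-1)}$ shows that $f$ need not be smoother than $a$, $p$ or $F$. We make no claim about the endpoint $\gamma=\beta$ or about the best value of $\beta$.
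\end{remark}

\subsection{Global continuity}

Consider a boundary chart, given by a half-ball $B^+=B\cap\{x^n>0\}$. Let $\omega\in L^{p(\cdot)}(B^+)$ be a weak solution, and put $\Sigma=\A(\theta,\omega)-F$. The \emph{Dirichlet condition} $t\omega=0$ means that the zero extension of $\omega$ is closed in $B$. The \emph{Neumann condition} means that \eqref{weak} holds for all $\phi\in C_c^\infty(B)$, that is, the zero extension of $*\Sigma$ is closed.

The latter condition prescribes the normal part of $\A(\theta,\omega)$ to be that of $F$. We call it \emph{homogeneous} if the normal components $F_I$, $n\in I$, belong to $\D_0$. For Dini continuous $F$, this just says that they vanish on the boundary. Nonzero Neumann data are not treated here.

\begin{theorem}\label{th:global}
Let $M$ be a $C^1$ manifold with boundary, covered by charts in which $a,g,F\in\D$ and $p\in\D^{\exp}$. Let $\omega\in L^{p(\cdot)}(M)$ be a weak solution with the Dirichlet or the homogeneous Neumann condition. Then $\omega$ is continuous up to the boundary. If $M$ is $C^{1,1}$ with Lipschitz metric, and $a,p,F$ satisfy the hypotheses of Theorem~\ref{th:holder} up to the boundary, then $\omega$ is $C^{0,\gamma}$ up to the boundary.
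\end{theorem}

\begin{proof}
We use reflection, as in \cite{Ham,BSS}. We first arrange that all components which will be reflected oddly lie in $\D_0$.

With Lemma~\ref{lem:sharp}, introduce the coordinates
\[
y^i=x^i-(g^{in}/g^{nn})^\sharp\quad(i<n),\qquad y^n=x^n .
\]
The Jacobian matrix is in $\D$ and has determinant $1$ on the boundary, so this is a local $C^1$ change of variables. It preserves the hypotheses on the data, since the new normal components of $F$ are combinations of the old ones with coefficients in $\D$. It preserves the system and the boundary conditions, which express the closedness of certain forms. In the new coordinates, $g^{in}\in\D_0$ for $i<n$.

In the Dirichlet case we then subtract from $F$ the co-closed form
\[
F_0=-d_0^*\Bigl(dy^n\wedge\sum_{n\notin I}F_I^\sharp\,dy^I\Bigr).
\]
This does not change the system. Modulo $\D_0$ we have $F_0\equiv\sum_{n\notin I}F_I\,dy^I$, so the tangential components of the new $F$ are in $\D_0$.

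Let $S(y',y^n)=(y',-y^n)$. Extend $a,p$ evenly and $g$ by $S^*g$. Extend $\omega,F$ by $-S^*\omega,-S^*F$ in the Dirichlet case, and by $S^*\omega,S^*F$ in the Neumann case. Then $\Sigma$ is extended by the same rule as $\omega$. By our preparation, the extended data satisfy the hypotheses of Theorem~\ref{th:main}.

If $z\in L^1(B^+)$ is closed, then its extension $\tilde z$ by $S^*z$ is closed. Indeed, for $\psi\in C_c^\infty(B)$,
\[
\int_B\tilde z\wedge d\psi=\int_{B^+}z\wedge d(\psi-S^*\psi)=0 .
\]
The last equality follows by cutting off near $y^n=0$, because $|dy^n\wedge(\psi-S^*\psi)|\le Cy^n$. If the zero extension of $z$ is closed, then the extension by $-S^*z$ is closed too. Apply these two facts to $\omega$ and $*\Sigma$, noting that $S^*$ anticommutes with $*$. In both cases the extended $\omega$ is a weak solution, and Theorem~\ref{th:main} applies.

In the H\"older case, Lemma~\ref{lem:sharp} shows that the change of variables is $C^{1,1}$ and that the extended data keep their H\"older exponents. So Theorem~\ref{th:holder} applies.
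\end{proof}

\section{Results for the second-order system}\label{sec:second}

In this section the metric is Euclidean, and coordinates carry lower indices.

\subsection{Continuity of the gradient}

\begin{corollary}
Let $a,F\in\D$ and $p\in\D^{\exp}$, and let $f\in L^{n,1}_{\rm loc}$ be a co-closed $k$-form. Let $u,du\in L^{p(\cdot)}_{\rm loc}$ and
\[
d^*\bigl(a(\mu^2+|du|^2)^{\frac{p-2}2}du\bigr)=f+d^*F .
\]
Then $du$ is continuous; for $k=0$ this means $u\in C^1$. If $f=0$, $d^*u=0$ and the hypotheses of Theorem~\ref{th:holder} hold, then $u\in C^{1,\gamma}_{\rm loc}$.
\end{corollary}

\begin{proof}
Locally $f=d^*F_1$ with $F_1=\pm{*T{*f}}$. By interpolation $\nabla F_1\in L^{n,1}$, so $F_1\in\D$ and Theorem~\ref{th:main} applies. The last claim follows from Theorem~\ref{th:holder} and Schauder theory for $-\Delta u=d^*(du)$.
\end{proof}

\subsection{Sharpness of the Dini and Lorentz conditions}

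From now on $a=1$, $\mu=0$, $F=0$ and $N=1$. For linear equations, unbounded gradients with continuous coefficients were exhibited in \cite{JMV}. Here the exponent alone must create the singularity.

\begin{theorem}\label{th:dini}
Let $0\le k\le n-2$, and let $\vartheta$ be a concave modulus of continuity with $\int_0^1\vartheta(r)\,dr/r=\infty$. There is an exponent with $\frac32\le p\le\frac52$ and $|p(x)-p(y)|\le\vartheta(|x-y|)$ for which \eqref{system} has a weak solution that is not locally bounded. For $k=0$ there is also an example in which $\nabla p\in L^{n,q}$ for every $q>1$.
\end{theorem}

\begin{proof}
It suffices to treat $k=0$. Indeed, an example $u$ in the first $n-k$ variables gives the solution $\omega=du\wedge dx_{n-k+1}\wedge\dots\wedge dx_n$.

\emph{Step 1: a building block.} Write $x=(x_1,x')$, $\rho=|x'|$ and $U_r=\{|x_1|<r,\ \rho<r\}$. For small $\eps\ge0$ we construct smooth $u_\eps,b_\eps$ with
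\begin{gather*}
\dv(b_\eps\nabla u_\eps)=0,\qquad\|u_\eps-x_1\|_{C^2}+\|b_\eps-1\|_{C^1}\le C\eps,\\
(u_\eps,b_\eps)=(x_1,1)\ \text{outside }U_3,\qquad(u_\eps,b_\eps)=((1+\eps)^{n-1}x_1,1)\ \text{in }U_1 .
\end{gather*}
We work in the $(x_1,\rho)$-plane. Let $0\le\chi\in C_c^\infty(-3,3)$ be even and equal to $1$ on $[-2,2]$. Put $m=1+\eps\chi(x_1)$ and $v^0=\rho m$. Solve
\[
\nabla v^0\cdot\nabla u^0=0,\qquad u^0(x_1,0)=x_1m^{n-1}
\]
by characteristics. These are vertical lines where $|x_1|\le2$ or $|x_1|\ge3$. Put $u_\eps=x_1+\chi(\rho)(u^0-x_1)$. This function is odd in $x_1$ and even in $\rho$, and it has the required values.

Next solve $\nabla u_\eps\cdot\nabla v=0$ with $v=\rho$ for $x_1\le-3$. The characteristics are graphs over the $x_1$-axis, symmetric under $x_1\mapsto-x_1$. So $v$ is even in $x_1$, odd in $\rho$, and equal to $\rho$ outside $(-3,3)^2$. The level curves $v^0=c$, $|c|\le\frac32$, are characteristics, so $v=v^0$ for $|\rho|\le1$. Define
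\[
b_\eps=(v/\rho)^{n-2}\,\partial_\rho v/\partial_1u_\eps .
\]
Then $\rho^{n-2}b_\eps\nabla u_\eps=v^{n-2}(\partial_\rho v,-\partial_1v)$ is divergence free in the plane, which is the required equation in $\R^n$. The function $b_\eps$ is smooth, even in $\rho$, and equal to $1$ in $U_1$ and outside $U_3$. The estimates follow from smooth dependence on $\eps$.

\emph{Step 2: gluing.} Let $r_j=4^{-j}$, $\lambda_0=e^2$ and $\lambda_{j+1}=(1+\eps_j)^{n-1}\lambda_j$, where $0\le\eps_j\le\eps_*$ and $\eps_*$ is small. On $U_{4r_j}\setminus U_{r_j}$ put
\[
u=\lambda_jr_ju_{\eps_j}(x/r_j),\qquad p=2+\frac{\log b_{\eps_j}(x/r_j)}{\log|\nabla u|}.
\]
The pieces fit together smoothly, and $\dv(|\nabla u|^{p-2}\nabla u)=0$ in $U_4\setminus\{0\}$. For small $\eps_*$ we have $|p-2|\le\frac12$ and $|\nabla u|\le C|x|^{-1/4}$. So the energy is finite, and the equation holds across the origin. On the $j$th shell,
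\[
|p-2|+r_j|\nabla p|\le C\eps_j/\log\lambda_j,
\]
and $p=2$ on the boundary of the shell.

Choose $\eps_j=\min\{\eps_*,c\,\vartheta(r_j)\log\lambda_j\}$. By concavity, $\vartheta(r_j)\min\{1,t/r_j\}\le\vartheta(t)$ for all $t>0$. Hence $p$ has modulus $\vartheta$ if $c$ is small. Since $\sum\vartheta(r_j)=\infty$, we have $\sum\eps_j=\infty$ and $\lambda_j\to\infty$. So $\nabla u$ is unbounded.

For the last claim take $\eps_j=\eps_*$. Then $|\nabla p|\le C/(|x|\log(1/|x|))$ near the origin, and this function is in $L^{n,q}$ for all $q>1$.
\end{proof}

\begin{remark}
Take $\eps_j=\eps_*$ for $j<J$ and $\eps_j=0$ afterwards. Then $\log|\nabla u(0)|\simeq J$, while $L$ and $\int_0^1\osc_{B_\rho(0)}p\,d\rho/\rho$ are $O(\log J)$. So the doubly exponential dependence of $\omega$ on the Dini integral in Theorem~\ref{th:point}(ii) is unavoidable.
\end{remark}

\subsection{Dini mean oscillation of the exponent is not enough}

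One might expect Theorem~\ref{th:main} to hold for all $p\in\D$. This is false, and $o(t)$ in \eqref{ot} cannot even be relaxed to $O(t)$. The example uses thin layers to imitate an anisotropic medium of the type considered by Meyers \cite{Mey}.

\begin{theorem}\label{th:dmo}
On a disc $D\subset\R^2$ there is an exponent $p$ of Dini mean oscillation, with $\mathbf N_p(x,R,t)=O(t)$ locally uniformly, such that a minimizer of $\int_D|\nabla u|^p/p$ with given boundary values is not Lipschitz near the centre.
\end{theorem}

\begin{proof}
\emph{Step 1: a homogeneous barrier.} For $x_1\ge0$ and $r=|x|$ let
\[
W=2r^{-\eps}x_1(1+\eps x_2^2/r^2),\qquad V_0=r^{-\eps}(1+K\eps x_1/r),\qquad A=\partial_1W-V_0 .
\]
On the unit half-circle, $\partial_1V_0+\partial_2^2W=\eps(Kx_2^2+f)+O(\eps^2)$. Here $f$ is continuous, independent of $K$, and $f(1,0)=1$. Fix $K$ large and then $\eps$ small. By homogeneity,
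\begin{equation}\label{barrier}
\partial_1V_0+\partial_2^2W\ge cr^{-1-\eps},\qquad V_0\simeq A\simeq r^{-\eps}.
\end{equation}

\emph{Step 2: layers.} Let $D=B_{r_0}(0)$ with $r_0$ small, and $D^+=D\cap\{x_1>0\}$. Take a smooth radial partition of unity $(\psi_m)$ on $D\setminus\{0\}$ with
\[
\supp\psi_m\subset\{2^{m-1}\le\log(1/r)\le2^{m+1}\},\qquad|\nabla^l\psi_m|\le C2^{-m}r^{-l}\quad(l=1,2).
\]
Put $\tilde\psi_m=\psi_{m-1}+\psi_m+\psi_{m+1}$ and $d_m=\exp(-2^{m+4})$. Then $r^{64}\le d_m\le r^4$ on $\supp\tilde\psi_m$. Let $\chi_m(x_1)$ be the indicator function of $d_m\mathbb Z+[0,2^{-m}d_m]$. Let $\zeta_m(x_1)$ be smooth and $d_m$-periodic with mean $1$, such that $0\le\zeta_m\le C2^m\chi_m$ and $|\zeta_m'|\le C4^m/d_m$. Define $\zeta=\sum\psi_m\zeta_m$ and
\[
w=W+A\sum_m\psi_m\int_0^{x_1}(\zeta_m-1),\qquad
V=V_0+K_1r^{-1-\eps}\sum_m\tilde\psi_m\int_0^{x_1}(\chi_m-2^{-m}).
\]
Both integrals are bounded by $d_m$. Therefore
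\[
\partial_1w=V_0+A\zeta+e_1,\qquad\partial_2w=\partial_2W+e_2,\qquad V=V_0+e_3,\qquad|e_i|+r|\partial_2e_i|=O(r^{3-\eps}).
\]
Since $|\nabla\psi_m|\zeta_m\le C/r$, we have $|\partial_2\partial_1w|\le Cr^{-1}\partial_1w$.

Consider the locally Lipschitz field $X=V\nabla w/\partial_1w$. We have $|X|\le Cr^{-\eps}$ and $|\partial_2X_2|\le Cr^{-1-\eps}$, with $C$ independent of $K_1$ once $r_0$ is small. Where $\sum\tilde\psi_m\chi_m<1$ we have $\zeta=\partial_2\zeta=0$, and there $\partial_2X_2=\partial_2^2W+O(r^{2-\eps})$. Finally, as $r\to0$,
\[
\partial_1X_1=\partial_1V_0+K_1r^{-1-\eps}\Bigl(\sum_m\tilde\psi_m\chi_m+o(1)\Bigr).
\]
Choose $K_1$ large and then $r_0$ small. By \eqref{barrier}, $\dv X\ge0$ in $D^+$. Define
\[
p=2+\frac{\log(V/\partial_1w)}{\log|\nabla w|},\qquad\text{so that}\quad X=|\nabla w|^{p-2}\nabla w .
\]
Since $\zeta\le C\log(1/r)$, we have $p\to2$ at the origin, and $w$ has finite energy. Note that $w=0$ on $\{x_1=0\}$. Extend $p$ evenly and $w$ oddly in $x_1$.

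\emph{Step 3: the minimizer.} Let $u$ minimize $\int_D|\nabla u|^p/p$ in $w+W_0^{1,1}(D)$. It is odd in $x_1$ by uniqueness, and bounded by truncation. The function $(w-u)_+\mathbf 1_{D^+}$ is admissible in its Euler--Lagrange equation. It can also be tested against $\dv X\ge0$, because cutting off $B_\rho(0)$ produces an error $O(\rho^{1-\eps})$. Monotonicity gives $u\ge w$ in $D^+$. Hence $u\ge cr^{1-\eps}$ in the sector $|x_2|<x_1$. Being odd, $u$ is not Lipschitz near $0$.

\emph{Step 4: the oscillation of $p$.} For $z\ge0$ put
\[
P(x,z)=\frac{\log\bigl(V_0/(V_0+Az)\bigr)}{\log|(V_0+Az,\partial_2W)|}.
\]
Then $P(x,0)=0$, $|P|\le C\log(2+z)/\log(1/r)$ and $|\partial_zP|+r|\nabla_xP|\le C$. The difference $p-2-P(x,\zeta)$ is $O(r^3)$ and its gradient is $O(r^{-C})$, so it is H\"older continuous. Next, $P(x,\zeta)=\sum_mP_m$, where
\[
P_m=P\Bigl(x,\sum_{i\le m}\psi_i\zeta_i\Bigr)-P\Bigl(x,\sum_{i<m}\psi_i\zeta_i\Bigr),\qquad
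|P_m|\le Cm2^{-m}\chi_m,\qquad|\nabla P_m|\le C4^m/d_m .
\]
On any disc of radius $\rho$ we have $\osc P_m\le C\min\{m2^{-m},4^m\rho/d_m\}$. If $\rho\ge d_m$, we also have $\mo(P_m;B_\rho)\le Cm4^{-m}$. Summing over $m$ gives, for small $\rho$,
\[
\osc_{B_\rho}p\le C\frac{\log\log(1/\rho)}{\log(1/\rho)},\qquad
\int_0^{r_0}\sup_x\mo(p;B_\rho(x))\sqrt{\log\tfrac1\rho}\,\frac{d\rho}\rho\le C+C\sum_mm^22^{-m/2}<\infty .
\]
In particular, $p$ has Dini mean oscillation. If $\rho\le e^{-K_2t}$ with $K_2$ large and $t\ge1$, the first bound yields
\[
\eo(tp;B_\rho)\le t\mo(p;B_\rho)\sqrt{\log(1/\rho)} .
\]
The larger radii contribute at most $K_2t$ to $\mathbf N_p$. So the second bound gives $\mathbf N_p=O(t)$.
\end{proof}

\section{Appendix}

\subsection{Proof of Proposition~\ref{prop:classes}}

Let $x$ range over a compact set, and let $R\le1$ be small.

If $p$ is Dini continuous, then $p\in\D$, and
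\[
t^{-1}\mathbf N_p(x,R,t)\le\int_0^R\min\{t^{-1},2\Theta_p(2r)\}\,\frac{dr}r\to0
\]
by dominated convergence.

Let $p\in\D$ be log-H\"older continuous, and fix $\eps>0$. For $r\le e^{-\eps t}$ we have $t\osc_{B_r}p\le C/\eps$, and so $\eo(tp;B_r)\le C_\eps t\mo(p;B_r)$. Thus $\mathbf N_p(x,R,t)\le\eps t+C_\eps t\,\mathbf D_p(x,e^{-\eps t})$, which gives \eqref{ot}.

Finally let $\nabla p\in L^{n,1}_{\rm loc}$. After a cut-off, $f=|\nabla p|\in L^{n,1}(\R^n)$. Let $f^*$ be the decreasing rearrangement of $f$, and $f^{**}(u)=u^{-1}\int_0^uf^*$. The numbers $\alpha_i=2^{-i}f^{**}(2^{-in})$ are summable. Let $B=B_r(x)$ with $2^{-j-1}<r\le2^{-j}$. Poincar\'e's inequality gives $\mo(p;B)\le C\alpha_j$, so $p\in\D$.

Put $S_{j,l}=\alpha_j+\dots+\alpha_{j+l}$, and let $\mathcal M$ be the maximal operator. Hedberg's splitting of the Riesz potential at distance $2^{-j-l}$ gives, for almost every $y\in B$,
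\[
|p(y)-p_B|\le C\int_B\frac{f(z)}{|y-z|^{n-1}}\,dz\le CS_{j,l}+C2^{-j-l}\mathcal Mf(y).
\]
Since $(\mathcal Mf)^*\le Cf^{**}$, we have $|p-p_B|\le C_3S_{j,l}$ outside a set of measure $2^{-(j+l)n}$. Therefore
\[
\eo(tp;B)\le C\sum_{l\ge0}2^{-nl}\bigl(e^{C_3tS_{j,l}}-1\bigr).
\]
Fix $J$, and call $j\ge J$ bad if $C_3tS_{j,l}>l+1$ for some $l$. By the weak $(1,1)$ inequality for the discrete maximal function, there are at most $Ct\sum_{i\ge J}\alpha_i$ bad indices. For the other $j\ge J$,
\[
\eo(tp;B)\le Ct\sum_{l\ge0}(e2^{-n})^lS_{j,l}.
\]
Here $e2^{-n}<1$, and $\sum_{j\ge J}S_{j,l}\le(l+1)\sum_{i\ge J}\alpha_i$. It follows that
\[
\mathbf N_p(x,R,t)\le CJ+Ct\sum_{i\ge J}\alpha_i .
\]
Since $J$ is arbitrary, \eqref{ot} holds. \qed

\subsection{Proof of Lemma~\ref{lem:sharp}}

Extend $f$ evenly. Take $\psi\in C_c^\infty(B_{1/2})$ with integral $1$, and for $x^n>0$ put
\[
Pf(x)=\int f(x+x^ny)\psi(y)\,dy,\qquad f^\sharp=x^nPf .
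\]
Let $z=\nabla f^\sharp-fe_n=(Pf-f)e_n+x^n\nabla Pf$, extended by zero. For every constant $c$,
\[
|Pf(x)-c|+x^n|\nabla Pf(x)|+(x^n)^2|\nabla^2Pf(x)|\le C\fint_{B_{x^n/2}(x)}|f-c| .
\]
For $x^n\ge0$ this implies
\[
\mo(z;B_r(x))\le
\begin{cases}
\mo(f;B_r(x))+C\dfrac r{x^n}\mo(f;B_{x^n}(x)),&r<x^n/8,\\[1ex]
C\mo(f;B_{6r}(x)),&r\ge x^n/8 .
\end{cases}
\]
In the second case we have bounded $\fint_{B_r(x)}|z|$ by Fubini's theorem, with $c=f_{B_{6r}(x)}$. A ball of radius $r$ that is centred in the lower half-space and meets the upper one lies in a ball of radius $2r$ centred on the boundary. So the second bound covers such balls as well.

The term containing $r/x^n$ contributes at most $C\min\{1,R/x^n\}\mo(f;B_{x^n}(x))$ to $\mathbf D_z(x,R)$. This tends to zero uniformly as $R\to0$, because $f$ is continuous. Hence $z\in\D$. In particular $z$ is continuous, and $f^\sharp$ is $C^1$ up to the boundary. If $f\in C^{0,\alpha}$, the same bounds give $\mo(z;B_r)\le Cr^\alpha$, and Campanato's theorem yields $z\in C^{0,\alpha}$. \qed

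\end{document}
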